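\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bZ}{\mathbf Z}
\newcommand{\fP}{\mathfrak P}
\newcommand{\fT}{\mathfrak T}
\newcommand{\fR}{\mathfrak R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\bub}{\|P\|_{\mathrm{bub}}}
\newcommand{\hit}[1]{\P(#1\cap A\neq\emptyset)}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\AvC}{\operatorname{AvC}}
\newcommand{\diam}{\operatorname{diam}}

\title{High-dimensional spanning forests and sandpiles\\ hit every set like branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}

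\begin{document}
\maketitle

\begin{abstract}
We prove that the past of a vertex in the wired uniform spanning forest of a transitive network with finite bubble diagram is intersection-equivalent to critical branching random walk: the two hit \emph{every} set of vertices with comparable probabilities. Hutchcroft's mean-field estimates for the volume and extrinsic diameter of the past concern two particular families of sets. Under a uniform bubble condition, and without transitivity, we prove the same equivalence for the tree of $v$ in the $v$-wired forest and for avalanches in the Abelian sandpile. Conversely, on a transitive network the $v$-wired tree has the mean-field volume tail only if the bubble diagram is finite.

As consequences, we remove the logarithmic errors from the known estimates on graphs of polynomial growth, compute the extrinsic exponent of long-range forests, and show that the avalanche size has tail of order $n^{-1/2}$ on every transitive graph of at least quintic growth.
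\end{abstract}

\section{Introduction}

The \textbf{wired uniform spanning forest} (WUSF) of an infinite network is the limit of the uniform spanning trees of large finite subnetworks whose boundaries have been contracted to a point \cite{Pem,BLPS}. On a transient network its edges are naturally oriented towards infinity, and the \textbf{past} $\fP(v)$ is the set of vertices whose path to infinity goes through $v$. The past has two close relatives: the tree $\fT_v$ containing $v$ in the forest obtained by wiring $v$ to infinity \cite{JR,LMS}, and the avalanche produced by adding a grain at $v$ to the stationary Abelian sandpile.

Hutchcroft \cite{H} showed that in high dimensions these objects share several critical exponents with branching random walk. Here we strengthen this agreement of exponents to a comparison of all hitting probabilities. Informally:
\begin{enumerate}
\item Under the hypotheses of the main theorem of \cite{H}, each of the three objects meets a set $A$ with the same probability as a critical branching random walk, up to constants independent of $A$. Nothing is assumed about the size, shape or position of $A$.
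\item For $\fT_v$ on a transitive network these hypotheses are necessary, both for the comparison and for the mean-field volume tail.
\end{enumerate}

\noindent\textbf{About the proofs.}
The probability $w(x)$ that branching random walk from $x$ hits $A$ satisfies $Pw-w\asymp w^2$ off $A$, where $P$ is the Markov operator. A suitable multiple $U(x)$ of $\hit{\fT_x}$ satisfies an exact equation $PU-U=b$, where $b$ is the density of branch points in the union of the paths from $A$ to infinity. It is easy to see that $b\preceq U^2$, and this gives our lower bound. The reverse inequality is false: $b$ vanishes when $A$ is a point. We show that it does hold on average wherever $U$ is roughly constant over the time $m(U)$ needed for the Green's function to fall below $U$. Where $U$ varies faster, we gain instead by composing it with a convex function $\psi$ with $\psi''\approx m$. The bubble condition says precisely that $m$ is integrable, so that $\psi(U)\asymp U$. A maximum principle then compares $\psi(U)$ with $w$.

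\subsection{Relation to other work}

\begin{itemize}
\item The main theorem of \cite{H} gives the tails $n^{-1}$ and $n^{-1/2}$ for the intrinsic diameter and volume of the past. Sharp extrinsic and sandpile estimates are proved there for $\Z^d$ with $d\geq5$, improving on \cite{BHJ}, and for uniformly ballistic graphs. For other graphs of polynomial growth they are proved up to logarithms. The probability that an avalanche in $\Z^d$ reaches a single point was estimated in \cite{JR,JRS}. We use some results of \cite{H} as inputs (Section~\ref{sec:inputs}), and have nothing to add concerning the intrinsic diameter.
\item Non-mean-field tails were established for $\Z^4$ by Hutchcroft and Sousi \cite{HS} and for $\Z^3$ by Li, Liu and Shiraishi \cite{LLS}. Our converse is much less precise, but covers every transitive network.
\item Intersection-equivalence was introduced by Peres \cite{Peres}. The hitting probabilities of branching random walk on $\Z^d$ are studied in \cite{Zhu,ASS}, and Schapira \cite{Sch} recently proved that high-dimensional critical percolation on $\Z^d$ is intersection-equivalent to branching random walk. One-arm estimates for the metric graph free field on general graphs are proved in \cite{RSZ}.
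\item The principle that a high density of paths forces collisions comes from the theory of coalescing random walk \cite{BG,BK}. We also use Fomin's path switching \cite{Fomin}, and the moving-root chain from the proof of the Markov chain tree theorem \cite{AT}.
\end{itemize}

\subsection{Basic definitions}

We follow the terminology of \cite{H}. A \textbf{network} $G$ is an infinite connected graph with vertex set $V$ and positive edge conductances. We write $c(x,y)$ for the total conductance between $x$ and $y$, and require $c(x)=\sum_yc(x,y)$ to be finite. The network has \textbf{controlled stationary measure} if $c(x)$ is bounded away from $0$ and $\infty$. The random walk $X$ has transition probabilities $p(x,y)=c(x,y)/c(x)$, Markov operator $P$, and law $\bP_x$ when started at $x$. Put
\[
\phi(n)=\sup_{x,y}p_n(x,y),\qquad \Phi(n)=\sum_{k\geq n}\phi(k),\qquad
\bub=\sum_{n\geq0}(n+1)\phi(n)=\sum_{n\geq 0}\Phi(n).
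\]
For transitive networks, $\bub<\infty$ if and only if the Green's function is square summable. For transitive graphs this means at least quintic volume growth \cite[Section 1.3]{H}. Let $q(v)$ be the probability that $\{v\}$, $\{X_i:i>0\}$ and $\{Y_i:i>0\}$ are pairwise disjoint, where $X$ and $Y$ are independent walks from $v$.

Fix an offspring law with mean one and finite positive variance. The \textbf{critical branching random walk} from $v$ is the random walk indexed by the corresponding Galton--Watson tree. We write $\fR_v$ for its range.

\subsection{Hitting probabilities}

\begin{theorem}\label{thm:trans}
For a transitive network the following are equivalent.
\begin{enumerate}
\item[(i)] $\bub<\infty$.
\item[(ii)] $\hit{\fT_v}\asymp\hit{\fR_v}$ for all $v\in V$ and $A\subseteq V$.
\item[(iii)] $\P(|\fT_v|\geq n)\asymp n^{-1/2}$ for all $n\geq1$.
\end{enumerate}
When they hold, we also have $\hit{\fP(v)}\asymp\hit{\fR_v}$ for all $v$ and $A$.
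\end{theorem}

The implication from (i) to (iii) is due to Hutchcroft. Transitivity is not needed for the comparison itself.

\begin{theorem}\label{thm:main}
Let $G$ have controlled stationary measure and $\bub<\infty$. Then
\[
\frac{q(v)}2\,\hit{\fT_v}\leq\hit{\fP(v)}\leq\hit{\fT_v}\asymp\hit{\fR_v}
\]
for all $v\in V$ and $A\subseteq V$.
\end{theorem}

Some local factor such as $q(v)$ is unavoidable, since a vertex of degree one has trivial past. Given $h:V\to[0,\infty]$, we may let $A$ contain each $x$ independently with probability $1-e^{-h(x)}$. In the transitive case this gives
\begin{equation}\label{eq:ghost}
\E\Big[1-\exp\Big(-\sum_{x\in\fP(v)}h(x)\Big)\Big]\asymp\E\Big[1-\exp\Big(-\sum_{x\in\fR_v}h(x)\Big)\Big]
\end{equation}
uniformly in $h$. The volume corresponds to constant $h$, and the extrinsic diameter to $h$ vanishing on a ball and infinite outside it.

On $\Z^d$ with $d\geq5$, the results of \cite{Zhu,ASS} evaluate $\hit{\fR_v}$ for finite $A$ with $d(v,A)>\diam A$. For such sets we therefore obtain
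\[
\hit{\fP(v)}\asymp d(v,A)^{2-d}\Big(\inf_\nu\sum_{x,y\in A}\nu(x)\nu(y)(1+|x-y|)^{4-d}\Big)^{-1},
\]
where $\nu$ ranges over probability measures on $A$.

The converse in Theorem~\ref{thm:trans} concerns $\fT_v$. We do not prove a converse for the past, or for non-transitive networks.

\subsection{Extrinsic exponents}

The extrinsic exponent of the forest is the walk dimension of the ambient network. Write $\diam_{\rm ext}$ for diameter in the graph distance $d$ of $G$.

\begin{theorem}\label{thm:ext}
Let $G$ be as in Theorem~\ref{thm:main}. Suppose there are $\beta\geq1$ and $\kappa>0$ such that
\begin{equation}\label{eq:speed}
\bE_v\,d(v,X_n)\leq\kappa^{-1}n^{1/\beta}\quad\text{and}\quad\bP_v\big(d(v,X_n)\geq\kappa n^{1/\beta}\big)\geq\kappa
\end{equation}
for all $v$ and all $n\geq\kappa^{-1}$. Then for all $v$ and $R\geq1$,
\[
q(v)R^{-\beta}\preceq\P(\diam_{\rm ext}\fP(v)\geq R)\leq\P(\diam_{\rm ext}\fT_v\geq R)\asymp R^{-\beta}.
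\]
\end{theorem}

Ahlfors regularity and Gaussian heat kernel estimates imply \eqref{eq:speed} with $\beta=2$, so this removes the logarithm from \cite[Theorems 1.5 and 7.3]{H}. The theorem also applies, with $\beta=2$, to the lamplighter group $\Z_2\wr\Z$, which is neither ballistic nor of polynomial growth. The next result treats the long-range case raised in \cite[Section 1.5]{H}.

\begin{theorem}\label{thm:long}
Let $V=\Z^d$ carry translation-invariant conductances $c(x,y)\asymp|x-y|^{-d-\alpha}$ for $x\neq y$, where $\alpha>0$ and $d>2(\alpha\wedge2)$. The probability that $\fP(0)$ has Euclidean diameter at least $R\geq 1$ is of order $R^{-(\alpha\wedge4)/2}$.
\end{theorem}

\subsection{Applications to the Abelian sandpile model}

Let $G$ be a graph without loops. In the sandpile model, a vertex $x$ holding at least $\deg(x)$ grains \textbf{topples} by sending one grain along each incident edge. Let $\mathrm H$ be the uniform recurrent sandpile on $G$, that is, the weak limit of the stationary sandpiles on finite sets. It exists under the hypotheses below \cite{JW,H}. Add a grain to $\mathrm H$ at $v$ and stabilize. Let $\Av_v$ be the multiset of vertices that topple and $\AvC_v$ the underlying set.

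\begin{theorem}\label{thm:sand}
Let $G$ have bounded degrees and $\bub<\infty$. Then
\[
\hit{\AvC_v}\asymp\hit{\fR_v}\quad\text{and}\quad\P(|\AvC_v|\geq n)\asymp\P(|\Av_v|\geq n)\asymp n^{-1/2}
\]
for all $v\in V$, $A\subseteq V$ and $n\geq1$. If \eqref{eq:speed} holds, then $\P(\diam_{\rm ext}\AvC_v\geq R)\asymp R^{-\beta}$.
\end{theorem}

Compared with \cite[Theorems 1.7--1.9]{H}, there are no logarithms and no factors of $q(v)$, and the size exponent needs no assumption on growth or speed.

\subsection*{Notation}
The constants implicit in $\preceq$, $\succeq$ and $\asymp$, and those denoted $C$, depend only on the network and the offspring law. For a measure $\mu$ we write $\mu(f)$ or $\mu[f]$ for an integral, and $\mu[f;\mathcal E]$ for the integral over the event $\mathcal E$.

\section{Background}

\subsection{Rooted forests and stochastic domination}

This subsection and Section~\ref{sec:id} apply to every network. Fix finite sets $A\subseteq D\subset V$, and extend functions on $D$ by zero. Let $g(x,y)=g_D(x,y)$ be $c(y)^{-1}$ times the expected number of visits to $y$ made by a walk from $x$ before it leaves $D$. This function is symmetric.

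For $S\subseteq D$, an \textbf{$S$-configuration} assigns an arrow $x\to\omega(x)\in V$ to each $x\in D\setminus S$, and has weight $\prod_xc(x,\omega(x))$. It is an \textbf{$S$-forest} if it has no directed cycle, where $x\to x$ counts as a cycle. Its \textbf{mass} is its weight divided by the total weight $Z(D)$ of the $\emptyset$-forests. Let $\bZ_S$ be the resulting measure on $S$-forests, and let $\P_S$ be its normalization.

Thus $\P_S$ is the law of the oriented uniform spanning tree with $S\cup(V\setminus D)$ contracted. It can be sampled by Wilson's algorithm \cite{Wilson}, which successively adds the loop-erasures of walks stopped on reaching $S\cup(V\setminus D)$ or an earlier path. By the matrix-tree theorem and Wilson's algorithm,
\begin{equation}\label{eq:mass}
\bZ_x[1]=g(x,x),\qquad\bZ_{x,y}[1]=g(x,x)g_{D\setminus\{x\}}(y,y),\qquad\bZ_x(y\in T(x))=g(x,y).
\end{equation}
Here the \textbf{future} of $y$ is the path of arrows starting at $y$, and $T(x)$ is the tree of vertices whose future contains $x$, including $x$ itself.

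Call $x\in D$ \textbf{armed} if $T(x)$ meets $A$. Let $F$ be the set of armed vertices, which is the union of the futures of $A$ in $D$. Let $N(x)$ be the number of armed \textbf{children} of $x$, that is, armed vertices whose arrow points to $x$. Define
\[
f(x)=\P_\emptyset(x\text{ armed}),\qquad u(x)=\P_x(x\text{ armed}),\qquad U(x)=\bZ_x(x\text{ armed})=g(x,x)u(x).
\]
On a transient network, running Wilson's algorithm from the points of $A$ with the same walks for every $D$ shows that
\begin{equation}\label{eq:limit}
f(v)\to\hit{\fP(v)}\quad\text{and}\quad u(v)\to\hit{\fT_v}\qquad\text{as }D\uparrow V.
\end{equation}
Infinite sets are increasing unions of finite ones. It is therefore enough to prove estimates that are uniform in the finite sets $A\subseteq D$, with $A$ non-empty.

\begin{lemma}\label{lem:dom}
Sample a forest from $\P_S$ and reveal the futures of some vertices one at a time, each choice and the decision to stop depending only on what has been seen. Let $H$ consist of $S$ and the revealed vertices. For $x\in H\cap D$, the \textbf{residual tree} at $x$ consists of the vertices whose future first meets $H$ at $x$. Given the exploration, it is stochastically dominated by $T(x)$ under $\P_x$. The latter is in turn dominated by $\fT_x$.
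\end{lemma}

\begin{proof}
As in \cite[Lemmas 2.1 and 2.2]{H}, the unrevealed arrows have conditional law $\P_{H\cap D}$, and contracting a larger set stochastically decreases the edge set of the uniform spanning tree.
\end{proof}

Revealing the future of $x$ gives $f(x)\leq u(x)$. Revealing the futures of the points of $A$ until $k$ children of $S$ have appeared gives
\begin{equation}\label{eq:BK}
\P_S\Big(\sum_{x\in S}N(x)\geq k+1\Big)\leq\Big(\sum_{x\in S}u(x)\Big)\P_S\Big(\sum_{x\in S}N(x)\geq k\Big),\qquad k\geq0.
\end{equation}

\subsection{Branching random walk and earlier estimates}\label{sec:inputs}

Recall that the Galton--Watson tree survives $n$ generations with probability of order $(n+1)^{-1}$, and has at least $n$ vertices with probability of order $n^{-1/2}$.

Let $w(x)=\hit{\fR_x}$, and let $\chi$ be the offspring generating function. Off $A$ we have $w=1-\chi(1-Pw)$. For $s\in[0,1]$ we have $1-\chi(1-s)\asymp s$ and $\chi(1-s)-1+s\asymp s^2$. Hence
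\begin{equation}\label{eq:brw}
Pw-w\asymp w^2\qquad\text{on }V\setminus A.
\end{equation}

Now assume the hypotheses of Theorem~\ref{thm:main}. The total masses in \eqref{eq:mass} are then of order one, so $U\asymp u$. We use three results from \cite{H}.
\begin{enumerate}
\item[(H1)] The intrinsic diameter of $\fT_v$ is at least $n$ with probability $\asymp n^{-1}$, and $\P(|\fT_v|\geq n)\asymp n^{-1/2}$ \cite[Theorem 7.1]{H}.
\item[(H2)] The probability that $x$ is joined to $v$ in $\fT_v$ by a path of length at most $n$ is $\preceq\sum_{k\leq2\bub n}p_k(v,x)$ \cite[proof of Lemma 6.6]{H}.
\item[(H3)] Every vertex is within bounded distance of a vertex $v'$ with $q(v')\succeq1$ \cite[Lemma 4.2]{H}.
\end{enumerate}
Choosing a particle of generation $k$ independently of the motion shows that $\bP_v(X_k\in A)\preceq(k+1)w(v)$. So (H1) and (H2) give $U(v)\preceq n^{-1}+n^2w(v)$ for every $n\geq1$, whence the crude bound
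\begin{equation}\label{eq:crude}
U\preceq w^{1/3}.
\end{equation}

\section{Equations for the arm probabilities}\label{sec:id}

\begin{lemma}\label{lem:U}
For $x\in D$ we have $c(x)(PU-U)(x)=\E_\emptyset[N(x)-\one(x\text{ armed})]$. In particular,
\begin{equation}\label{eq:U}
PU-U=b\quad\text{on }D\setminus A,\qquad\text{where }b(x)=c(x)^{-1}\E_\emptyset[(N(x)-1)_+].
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the total mass of the $\emptyset$-configurations with exactly one cycle, such that this cycle contains $x$ and can be reached from $A$ by following arrows. Add an arrow out of $x$, in all possible ways, to an $x$-forest in which $x$ is armed. The result is either a configuration counted by $\mathcal C$ or a forest in which $x$ is armed, and each of these arises once. Thus $c(x)U(x)=\mathcal C+f(x)$.

Next, for each $x'\in D$, add the arrow $x'\to x$ to an $x'$-forest in which $x'$ is armed. Each configuration counted by $\mathcal C$ arises once, with $x'$ the predecessor of $x$ on the cycle. Each forest arises once for every armed child of $x$. Thus $\sum_{x'}c(x',x)U(x')=\mathcal C+\E_\emptyset N(x)$. Subtract, and note that $x\notin A$ is armed exactly when $N(x)\geq1$.
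\end{proof}

Define the symmetric two-arm function $W(x,y)=\bZ_{x,y}(x\text{ and }y\text{ armed})$ for $x\neq y$, and set $W(x,x)=0$.

\begin{lemma}\label{lem:W}
For $x\in D\setminus A$ and $y\in D$,
\[
\sum_{x'}c(x,x')\big(W(x',y)-W(x,y)\big)\leq\bZ_y[N(x);\,N(x)\geq2,\ y\text{ armed}].
\]
\end{lemma}

\begin{proof}
In a $y$-forest, call $z\neq y$ \emph{spare} if $z$ is armed and $T(y)\setminus T(z)$ meets $A$. Suppose $x\neq y$, and repeat the previous proof with $y$-configurations, requiring also that $y$ is armed before the arrow is added. The cyclic terms cancel again, so the left side equals
\[
\bZ_y\big[\#\{\text{spare children of }x\}-\one(x\text{ spare})\big].
\]
The integrand vanishes if $N(x)=0$ or $y$ is not armed. It also vanishes if $x$ has a single armed child $x'$, since then $T(x)\cap A=T(x')\cap A$. It never exceeds $N(x)$. If $x=y$, the left side is $\bZ_y[\#\{\text{spare children of }y\}]=\bZ_y[N(y);N(y)\geq2]$.
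\end{proof}

\begin{lemma}\label{lem:green}
For $x,y\in D$ we have $\bZ_x(y\in T(x),\ x\text{ not armed})=\E_\emptyset\,g_{D\setminus F}(x,y)$.
\end{lemma}

\begin{proof}
An $x$-forest in which $x$ is not armed consists of a system of futures of $A$, with vertex set $F\not\ni x$, together with an $x$-forest of $D\setminus F$. By \eqref{eq:mass}, the latter forests with $y\in T(x)$ have total weight $Z(D\setminus F)g_{D\setminus F}(x,y)$. The $\P_\emptyset$-probability of the system of futures is its weight times $Z(D\setminus F)/Z(D)$. Sum over the systems.
\end{proof}

\section{Lower bounds}

\subsection{The $v$-wired tree}

\begin{proposition}\label{prop:lower}
Under the hypotheses of Theorem~\ref{thm:main}, $\hit{\fT_v}\succeq w(v)$.
\end{proposition}

\begin{proof}
We first note that $b\preceq U^2$ on $D\setminus A$. If $u(x)\leq1/2$, then Lemma~\ref{lem:dom} and \eqref{eq:BK} give $c(x)b(x)\leq\sum_{k\geq2}u(x)^k\leq2u(x)^2$. Otherwise $b(x)\leq PU(x)\preceq1\preceq U(x)^2$.

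Define $w_D$ like $w$, but with particles killed on leaving $D$. It satisfies \eqref{eq:brw} on $D\setminus A$. If $w_D(x)>0$ then $x$ is connected to $A$ in $D$, so $U(x)>0$. Let $\eta>0$ be the minimum of $U/w_D$ over such vertices, attained at $x$. If $x\in A$ then $\eta=g(x,x)\succeq1$. Otherwise
\[
\eta^2w_D(x)^2=U(x)^2\succeq(PU-U)(x)\geq\eta(Pw_D-w_D)(x)\succeq\eta\,w_D(x)^2,
\]
and again $\eta\succeq1$. Let $D\uparrow V$.
\end{proof}

\subsection{The past}

\begin{lemma}\label{lem:switch}
Let $a,v\in D$. The loop-erasure of a walk from $a$ stopped on leaving $D$ contains $v$ with probability at least $\frac12q(v)c(v)g_D(a,v)$.
\end{lemma}

\begin{proof}
We use Fomin's switching \cite{Fomin}. Weight each path by the product of its transition probabilities. Consider triples $(\gamma,X,Y)$ in which $\gamma$ is a path in $D$ from $a$ to $v$, and $X,Y$ are paths from $v$ stopped on leaving $D$, neither of which visits a vertex of the other at a positive time. Their total weight is at least $q(v)c(v)g_D(a,v)$.

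Let $\xi$ be the loop-erasure of $\gamma$, and let $z=\xi_i$ be its first vertex lying on $X\cup Y$. By symmetry, the triples with $z\in X$ carry at least half of the weight; we keep only these. Let $j$ be the time just after the last visit of $\gamma$ to $\xi_{i-1}$, with $j=0$ if $i=0$. Then $\gamma_j=z$, and $\gamma$ avoids $\xi[0,i)$ from time $j$ on. Let $k$ be the time of the last visit of $X$ to $z$.

Define $\gamma'$ to be $\gamma[0,j]$ followed by the reversal of $X[0,k]$. Define $X'$ to be the reversal of the part of $\gamma$ after time $j$, followed by the part of $X$ after time $k$. The two reversals multiply the weight by $c(v)/c(z)$ and $c(z)/c(v)$, so the map $(\gamma,X,Y)\mapsto(\gamma',X',Y)$ preserves weight.

This map is injective. Indeed, $\gamma'$ avoids $\xi[0,i)$ from time $j$ on, so its loop-erasure $\xi'$ begins with $\xi[0,i]$. Thus $z$ is the first vertex of $\xi'$ on $X'\cup Y$, and $j$ is determined by $\gamma'$ as it was by $\gamma$. The path $X'$ splits into its two pieces at its last visit to $z$.

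Since $\xi'\subseteq\xi[0,i)\cup X$, the path $Y$ avoids $\xi'$ at positive times. Hence $v$ lies on the loop-erasure of the concatenation of $\gamma'$ and $Y$. This concatenation determines $(\gamma',Y)$, by cutting at its last visit to $v$. The possible paths $X'$ have total weight at most one, and the claim follows.
\end{proof}

\begin{proposition}\label{prop:past}
On every network, $f(v)\geq\frac12q(v)u(v)$.
\end{proposition}

\begin{proof}
Enumerate $A$ as $a_1,a_2,\dots$, and let $D_i$ be the complement in $D$ of the futures of $a_1,\dots,a_{i-1}$. Decompose according to the first $i$ with $a_i\in T(v)$. Lemma~\ref{lem:green}, applied to $\{a_1,\dots,a_{i-1}\}$, gives $U(v)=\sum_i\E_\emptyset\,g_{D_i}(a_i,v)$. Wilson's algorithm and Lemma~\ref{lem:switch} give $f(v)\geq\frac12q(v)c(v)\sum_i\E_\emptyset\,g_{D_i}(a_i,v)$. Finally $c(v)U(v)\geq u(v)$.
\end{proof}

\section{The upper bound}

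Throughout this section we assume the hypotheses of Theorem~\ref{thm:main}.

\subsection{The maximum principle}

Given $\eps>0$, define
\[
m(t)=\min\{m\geq2:\Phi(m)\leq\eps t\},\qquad t>0.
\]
This function is non-increasing, and $m(t)\leq2+\#\{n:\Phi(n)>\eps t\}$. Since $\Phi$ is positive, decreasing and summable, we have $n\Phi(n)\to0$, and
\begin{equation}\label{eq:m}
\int_0^1m(t)\,dt\leq2+\eps^{-1}\bub,\qquad m(t)\to\infty\ \text{ and }\ t\,m(t)\to0\ \text{ as }t\downarrow0.
\end{equation}
Given $\Omega\subseteq D\setminus A$, $v\in\Omega$ and $m\geq2$, let $Q$ be the restriction of $p$ to $\Omega\times\Omega$, let $\lambda=1-1/m$, and put
\[
\sigma(x)=\sum_{y\notin\Omega}p(x,y)U(y),\qquad\pi=\frac1m\sum_{k\geq0}\lambda^kQ^k(v,\cdot).
\]
Thus $\pi$ is a sub-probability measure on $\Omega$. The quantity $m\pi(\sigma)$ measures the contribution to $U(v)$ of walks that leave $\Omega$ within about $m$ steps. Our key estimate says that if this contribution is small, then branch points have the density predicted by \eqref{eq:brw}.

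\begin{proposition}\label{prop:key}
There are $\eps,\kappa,t_0\in(0,1/2)$, depending only on the network, with the following property. Let $0<t\leq t_0$, $m=m(t)$ and $v\in\Omega\subseteq D\setminus A$. If
\[
U(v)=t,\qquad U\leq2t\text{ on }\Omega,\qquad m\pi(\sigma)\leq\eps t,
\]
then $\pi(b)\geq\kappa t^2$.
\end{proposition}

We first show how this implies the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:limit}, the inequality $f\leq u$, and Propositions~\ref{prop:lower} and \ref{prop:past}, it remains to prove $U\preceq w$. Take $\eps$ from Proposition~\ref{prop:key}, and define the convex function $\psi$ by
\[
\psi(0)=0,\qquad\psi'(s)=1+\int_0^{s\wedge1}m(s'/2)\,ds'.
\]
By \eqref{eq:m} we have $s\leq\psi(s)\leq Cs$. Let $M$ be the maximum of $\psi(U)/w$ on $D$, attained at $v$. We show that $M$ cannot exceed a sufficiently large constant.

Put $t=U(v)>0$, $m=m(t)$ and
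\[
\Omega=\{x\in D:Mw(x)\leq\psi(2t)\}.
\]
Then $v\in\Omega$, and on $\Omega$ we have $U\leq2t$ and $w\preceq t/M\preceq1/M$. If $M$ is large, it follows that $\Omega\cap A=\emptyset$, and that $t\leq t_0$ by \eqref{eq:crude}.

Consider the function $J=Mw-\psi(t)-\psi'(t)(U-t)$ on $V$. It vanishes at $v$, and it is non-negative because $Mw\geq\psi(U)$ and $\psi$ is convex. If $x\in D\setminus\Omega$, then $s=\psi^{-1}(Mw(x))$ satisfies $s>2t$ and $s\geq U(x)$. Since $\psi''\geq m$ almost everywhere on $[t,2t]$,
\[
J(x)\geq\psi(s)-\psi(t)-\psi'(t)(s-t)\geq m\int_t^{2t}(s-s')\,ds'\geq\frac{mts}4\geq\frac{mt}4U(x).
\]
The bound $J\geq mtU/4$ also holds off $D$, where $U=0$. Therefore $PJ\geq\lambda QJ+mt\sigma/4$ on $\Omega$. On the other hand, \eqref{eq:brw} and \eqref{eq:U} give $PJ-J\leq Ct^2/M-b$ on $\Omega$. Thus
\[
b+\frac{mt}4\sigma\leq\frac{Ct^2}M+J-\lambda QJ\qquad\text{on }\Omega.
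\]
Since $\pi(J-\lambda QJ)=J(v)/m=0$, we obtain
\[
\pi(b)+\frac t4\,m\pi(\sigma)\leq\frac{Ct^2}M.
\]
For large $M$ this gives both $m\pi(\sigma)\leq\eps t$ and $\pi(b)<\kappa t^2$, contradicting Proposition~\ref{prop:key}.
\end{proof}

\subsection{Attaching a tree to the boundary}

For the rest of the section, let $m\geq2$ and $\Omega\subseteq D\setminus A$, and suppose that $U\leq2t$ on $\Omega$. We take $t$ small enough that $u\leq1/4$ on $\Omega$. Define
\[
\theta(x)=\bZ_x(N(x)\geq2),\qquad r=\Phi(m)+\sum_{k<m}Q^k\sigma,\qquad S_L=\sum_{k=0}^LQ^k.
\]
By \eqref{eq:BK}, for $x\in\Omega$ we have
\begin{equation}\label{eq:small}
f(x)\leq u(x)\preceq t,\qquad\E_x[N(x);N(x)\geq2]\preceq\theta(x)\preceq t^2.
\end{equation}
We will also repeatedly use the bound
\begin{equation}\label{eq:Qg}
\sum_yQ^k(z,y)g(y,x)\preceq\Phi(k).
\end{equation}

We need to convert arms of a wired vertex into arms in the $\emptyset$-forest. The first step is to show that an armed tree is thin. Let $K(x,y)=\bZ_x(y\in T(x),\ x\text{ armed})$ and $B(x,y)=\sum_{n\geq0}(n+1)p_n(x,y)$.

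\begin{lemma}\label{lem:K}
The function $K$ is symmetric. For $x\in\Omega$ and $y\in D$,
\begin{align}
K(x,y)&\preceq tB(x,y)+r(x),\label{eq:K1}\\
\bZ_x(y\in T(x),\ N(x)\geq2)&\leq2u(x)K(x,y).\label{eq:K2}
\end{align}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:green}, $K=\E_\emptyset[g-g_{D\setminus F}]$, which is symmetric. Moreover $(g-g_{D\setminus F})(x,y)=\bE_x\,g(X_\tau,y)$, where $\tau$ is the exit time of $D\setminus F$. Let $\zeta$ be the minimum of $m$ and the exit time of $\Omega$. Splitting according to whether $\tau<\zeta$ and averaging over $F$ gives
\[
K(x,y)\leq\sum_{k<m}\sum_zQ^k(x,z)f(z)g(z,y)+\bE_xK(X_\zeta,y).
\]
The first term is $\preceq tB(x,y)$. In the second, use $K(z,y)\leq U(z)$ for $z\notin\Omega$, and use $K\leq g$ together with \eqref{eq:Qg} for $z\in\Omega$. This proves \eqref{eq:K1}.

For \eqref{eq:K2}, the case $y=x$ follows from \eqref{eq:BK}, so let $y\neq x$. Order $A$, and on the event in question let $a$ be the first point of $A$ in $T(x)$.

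Suppose that $a$ and $y$ reach $x$ through the same child. Reveal the future of $y$, and then those of the points of $A$ until $a$ is found. The residual tree at $x$ must still meet $A$. By Lemma~\ref{lem:dom}, this case has mass at most $K(x,y)u(x)$.

Suppose instead that they use different children. Reveal only the futures of the points of $A$ until $a$ is found. The residual tree must contain $y$ and meet $A$. This case has mass at most $U(x)K(x,y)/g(x,x)=u(x)K(x,y)$.
\end{proof}

\begin{lemma}\label{lem:attach}
There are constants $C_L<\infty$ and $\delta_L\to0$, depending only on the network, such that for $1\leq L\leq m$ we have on $\Omega$
\begin{align}
U&\leq C_LS_Lf+C(\delta_Lt+r),\label{eq:att1}\\
\theta&\leq C_LS_Lb+Ct(\delta_Lt+r).\label{eq:att2}
\end{align}
The constant $C$ does not depend on $L$.
\end{lemma}

\begin{proof}
Fix $x\in\Omega$ and let $\Lambda=\{z\in\Omega:S_L(x,z)\geq1/L\}$, so that $x\in\Lambda$ and $|\Lambda|\leq L(L+1)$. Let $X$ be a walk from $x$, independent of the forest, and let $\zeta$ now be the minimum of $L$ and the exit time of $\Lambda$.

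For $y\in\Omega\setminus\Lambda$ we have $\bP_x(X_\zeta=y)\leq1/L$, and for $y\in\Lambda$ we have $\bP_x(X_\zeta=y)\leq\phi(L)$. Hence
\[
\bE_x[B(x,X_\zeta);X_\zeta\in\Omega]\leq\delta_L:=\sum_{n\geq0}(n+1)\min\{\phi(n),\,L^{-1}+\phi(L)\},
\]
and $\delta_L\to0$ by dominated convergence. Also $\bE_x[U(X_\zeta);X_\zeta\notin\Omega]\leq r(x)$. Since $K(x,y)\leq U(y)$, it follows from \eqref{eq:K1} that $\bE_xK(x,X_\zeta)\preceq\delta_Lt+r(x)$. Together with \eqref{eq:K2}, this shows that the contributions of the event $\{X_\zeta\in T(x)\}$ to $U(x)$ and $\theta(x)$ are bounded by the error terms in \eqref{eq:att1} and \eqref{eq:att2}.

To treat the event $\{X_\zeta\notin T(x)\}$ we move the root along $X$, as in \cite{AT}. Given a $z$-forest, choose $z'$ with probability $p(z,z')$ and add the arrow $z\to z'$. If this closes a cycle, delete the arrow out of $z'$. This gives a $z'$-forest whose root tree has the same vertex set as before. If no cycle is closed, stop, with an $\emptyset$-forest.

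The measure $\sum_zc(z)\bZ_z$ is sub-invariant for this chain. Indeed, after the arrow is added, each pair consisting of a root and an $\emptyset$-configuration has measure equal to the mass of the configuration. A given $z'$-forest $\omega$ is reached only from configurations consisting of $\omega$ and an arrow out of $z'$ that closes a cycle. The old root must be the predecessor of $z'$ on that cycle. These configurations have total mass at most $c(z')\bZ_{z'}(\omega)$.

Consequently, if we start from $c(x)\bZ_x$, the measure of stopping at a given step, from a given root, in a given forest $\omega$, is at most $\P_\emptyset(\omega)$. If $X_\zeta\notin T(x)$, the chain stops within $L$ steps, and the set $\Gamma$ of roots used is contained in $\Lambda$. If $x$ was armed, then the last root is armed in the final forest. So
\[
c(x)\,(\bZ_x\otimes\bP_x)(x\text{ armed},\ X_\zeta\notin T(x))\leq L\sum_{z\in\Lambda}f(z)\leq L^2S_Lf(x),
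\]
which proves \eqref{eq:att1}.

If initially $N(x)\geq2$, there are two paths of arrows from $A$ to $x$ that meet only at $x$. They start outside $\Gamma$ and are unchanged until they first enter $\Gamma$. In the final forest, two distinct armed vertices outside $\Gamma$ therefore point into $\Gamma$. Every vertex of $\Gamma$ other than the last root also points into $\Gamma$, so the futures of these two vertices merge at some $z\in\Gamma$, and $N(z)\geq2$. Summing over the stopping step, the last root and $z$ gives
\[
c(x)\,(\bZ_x\otimes\bP_x)(N(x)\geq2,\ X_\zeta\notin T(x))\leq L|\Lambda|\sum_{z\in\Lambda}c(z)b(z)\preceq L^4S_Lb(x).
\]
This proves \eqref{eq:att2}.
\end{proof}

\subsection{Nearby arms collide}

Let $\Psi(L)=\sum_{k\geq L}\Phi(k)$, which tends to zero as $L\to\infty$.

\begin{lemma}\label{lem:pair}
For $z\in\Omega$ and $1\leq L\leq m$,
\[
\big(Q^mf(z)\big)^2\preceq S_L\theta(z)+t^2\Psi(L)+t\Phi(m)+mt^2\Phi(m)+mt^3.
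\]
\end{lemma}

\begin{proof}
Let $\mu=Q^m(z,\cdot)$ and $I=\sum_{x,y}\mu(x)\mu(y)W(x,y)$. We first bound $I$ from below. Let $x,y\in\Omega$. By Lemma~\ref{lem:dom} and Wilson's algorithm, the $\P_\emptyset$-probability that $x$ is armed and $y$ lies in its future is $\preceq tg(x,y)$. If both are armed and neither lies in the future of the other, deleting their arrows leaves a forest counted by $W(x,y)$. So $\P_\emptyset(x,y\in F)\preceq W(x,y)+tg(x,y)$. The Cauchy--Schwarz inequality and \eqref{eq:Qg} give
\begin{equation}\label{eq:CS}
\mu(f)^2\leq\E_\emptyset[\mu(F)^2]\preceq I+t\Phi(m).
\end{equation}

We bound $I$ from above by moving both variables to $z$, where $W$ vanishes. For $x,y\in\Omega$, split the right side of Lemma~\ref{lem:W} according to whether $x\in T(y)$. Revealing the future of $x$ and using \eqref{eq:mass} and \eqref{eq:small}, the part with $x\in T(y)$ is $\preceq g(x,y)\theta(x)$. Deleting the arrow out of $x$, the other part is at most
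\[
c(x)\bZ_{x,y}[N(x);\,N(x)+N(y)\geq3]\preceq t^3,
\]
by \eqref{eq:BK} and the bound $u(x)+u(y)\leq1/2$. Since $W\geq0$, we get $QW(\cdot,y)\leq W(\cdot,y)+C\theta\,g(\cdot,y)+Ct^3$ on $\Omega$. Iterating,
\begin{equation}\label{eq:iter}
\sum_x\mu(x)W(x,y)\leq W(z,y)+C\sum_{k<m}\sum_xQ^k(z,x)\theta(x)g(x,y)+Cmt^3.
\end{equation}
Integrating this in $y$ against $\mu$, and using \eqref{eq:small} and \eqref{eq:Qg}, yields
\[
I\leq\sum_y\mu(y)W(y,z)+Cmt^2\Phi(m)+Cmt^3.
\]
Now apply \eqref{eq:iter} with $y=z$. Use $g\preceq1$ in the terms with $k<L$, and \eqref{eq:small} and \eqref{eq:Qg} in the others. As $W(z,z)=0$, we obtain
\[
\sum_y\mu(y)W(y,z)\preceq S_L\theta(z)+t^2\Psi(L)+mt^3.
\]
Combining the last two estimates with \eqref{eq:CS} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
We will choose integers $L_1,L_2,L_3$, then $\eps\leq1/10$, and finally $t_0$. By \eqref{eq:m}, the last choice lets us assume that $m\geq\max_iL_i$, that $mt\leq\eps$, and that $u\leq1/4$ on $\Omega$. The constants $\kappa_i$ and $L_i$ below do not depend on $\eps$ once it is small.

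Let $\pi'=\pi Q^m$. For $k\leq m$ we have $\pi Q^k\leq\lambda^{-k}\pi\leq4\pi$, and hence also $\pi'Q^k\leq4\pi'$. It follows that $\pi(r)\leq5\eps t$ and $\pi'(r)\leq20\eps t$. By \eqref{eq:U} we have $U\leq QU+\sigma$ on $\Omega$, so $U\leq Q^kU+\sum_{j<k}Q^j\sigma$ for all $k$. Evaluating at $v$ and averaging with weights $\lambda^k/m$ gives $\pi(U)\geq t-m\pi(\sigma)$. Taking $k=m$ and integrating against $\pi$ then gives
\[
\pi'(U)\geq t-5m\pi(\sigma)\geq t/2.
\]

First integrate \eqref{eq:att1} against $\pi'$:
\[
t/2\leq4(L+1)C_L\,\pi'(f)+C(\delta_L+\eps)t.
\]
For $L=L_1$ large and $\eps$ small, this gives $\pi'(f)\geq\kappa_1t$ with $\kappa_1>0$.

Next integrate Lemma~\ref{lem:pair} against $\pi$, using Jensen's inequality, $\Phi(m)\leq\eps t$ and $mt\leq\eps$:
\[
\kappa_1^2t^2\leq\pi\big((Q^mf)^2\big)\leq C(L+1)\pi(\theta)+C(\Psi(L)+\eps)t^2.
\]
For $L=L_2$ large and $\eps$ small, this gives $\pi(\theta)\geq\kappa_2t^2$ with $\kappa_2>0$.

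Finally integrate \eqref{eq:att2} against $\pi$:
\[
\kappa_2t^2\leq4(L+1)C_L\,\pi(b)+C(\delta_L+\eps)t^2.
\]
Taking $L=L_3$ large and $\eps$ small proves the claim.
\end{proof}

\section{Critical exponents}

\subsection{Necessity of the bubble condition}

\begin{proof}[Proof of Theorem~\ref{thm:trans}]
Condition (i) implies all the other assertions, by Theorem~\ref{thm:main}, (H1) and (H3). Conversely, each of (ii) and (iii) implies
\begin{equation}\label{eq:sqrt}
\E[1-e^{-h|\fT_v|}]\preceq\sqrt h\qquad\text{for }0<h\leq1.
\end{equation}
For (ii), take $A$ random as in \eqref{eq:ghost} and bound $|\fR_v|$ by the total progeny. We show that \eqref{eq:sqrt} implies (i). The network is transient, since otherwise $\fT_v=V$. Normalize so that $c(x)=1$ for all $x$.

Let $A$ contain each vertex independently with probability $1-e^{-h}$. For finite $D$, let $\bar U_D(x)=\bZ_x[1-e^{-h|T(x)|}]$, which is the average of the function $U$ associated with $A\cap D$. By Lemma~\ref{lem:dom} and \eqref{eq:sqrt} there is a constant $C_1$ with $\bar U_D\leq C_1\sqrt h$ for all $D$. Lemma~\ref{lem:U} gives $\bar U_D\leq P\bar U_D+h$ on $D$. Iterating, for every $j\geq1$,
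\begin{equation}\label{eq:escape}
\bar U_D(x)\leq C_1\sqrt h\;\bP_x(X[0,j]\subseteq D)+jh.
\end{equation}

Sample $A$, then a forest from $\P_\emptyset$, and let $\tau$ be the exit time of $D\setminus F$ by an independent walk $X$ from $v$. Summing Lemma~\ref{lem:green} over $y$ gives
\[
\E\tau=\bZ_v\big[|T(v)|e^{-h|T(v)|}\big]\leq\bar U_D(v)/h\leq C_1h^{-1/2}.
\]
So $\P(\tau\leq n)\geq1/2$ for $n=\lceil2C_1h^{-1/2}\rceil$.

For $S\subseteq D$, run Wilson's algorithm for $\P_\emptyset$ and for $\P_S$ from the points of $A\cap D$, using the same walks. The two runs agree until a walk visits $S$. Averaging over $A$, and using that diagonal Green's functions are at least one, we obtain
\[
\P(F\cap S\neq\emptyset)\leq\sum_{x\in S}\E\big[\P_S(x\text{ armed})\big]\leq\sum_{x\in S}\bar U_{(D\setminus S)\cup\{x\}}(x).
\]
Apply this to $S=X[0,n]$, indexing each point by the last time $k\leq n$ at which it is visited. If $k\leq n-j$, then $S\setminus\{X_k\}$ contains $X[k+1,k+j]$. Let $q_j$ be the probability that $Y[0,j]\cap X[1,j]=\emptyset$, for independent walks from $v$. By \eqref{eq:escape} and transitivity,
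\[
\tfrac12\leq\P(\tau\leq n)\leq\bP_v(X[0,n]\not\subseteq D)+C_1\sqrt h\,(nq_j+j)+(n+1)jh.
\]
Let $D\uparrow V$ and then $h\downarrow0$. We find that $q_j\geq1/(4C_1^2)$ for every $j$, so $Y$ avoids $X[1,\infty)$ with positive probability.

Lyons, Peres and Schramm \cite[Theorem 1.4]{LPS} proved that if the Green's function of a transitive Markov chain is not square summable, then two independent copies from the same point intersect infinitely often almost surely. Hence $\bub<\infty$.
\end{proof}

\subsection{The extrinsic diameter}

\begin{proof}[Proof of Theorems~\ref{thm:ext} and \ref{thm:long}]
In the long-range case, $\bub<\infty$ by \cite[Section 1.3]{H}. There we use Euclidean distance and put $\beta=(\alpha\wedge4)/2$. By Theorem~\ref{thm:main}, it suffices in both cases to show that $\fR_v$ leaves the ball of radius $R$ about $v$ with probability of order $R^{-\beta}$. This is a routine one-arm recursion of the kind used in \cite[Section 7]{H}; for the long-range exponent see also \cite{Hul}.

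Let $\rho(R)$ be the supremum of this probability over $v$, and let $\tau_R$ be the time at which the walk exits the ball. Let $\ell(R)$ be the probability that the branching random walk makes a step longer than $R$. For $R\geq1$ this is zero in the first case, and of order $R^{-\alpha/2}$ in the second, by the tail of the total progeny. Counting the particles that are the first in their line of descent to leave the ball gives
\[
\rho(3R)\leq C/n+\ell(R)+\rho(R)\sup_v\bP_v(\tau_R\leq n).
\]
In the first case, \eqref{eq:speed} and the triangle inequality at time $\tau_R$ give $\bP_v(\tau_R\leq n)\preceq n^{1/\beta}/R$. In the second, truncation and Kolmogorov's maximal inequality give
\[
\bP_0(\tau_R\leq n)\preceq n\,\bE_0[1\wedge(|X_1|/R)^2]\preceq nR^{-\beta},
\]
since $\beta\leq2$ and $\beta<\alpha$. Take $n=\lfloor\delta R^\beta\rfloor$ with $\delta$ small. Then $\rho(3R)\leq CR^{-\beta}+\frac123^{-\beta}\rho(R)$ for large $R$, and $\rho(R)\preceq R^{-\beta}$ follows by induction.

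For the lower bound, the probability in question is $\succeq n^{-1}\bP_v(X_n\text{ is outside the ball})$. Take $n$ to be a large multiple of $R^\beta$. The claim follows from \eqref{eq:speed} in the first case, and from the central limit theorem when $\alpha>4$. When $\alpha\leq4$, the probability is at least $\ell(2R)\succeq R^{-\alpha/2}$.
\end{proof}

\section{Applications to the Abelian sandpile model}

Let $D$ be finite, with grains lost when they leave $D$. Write $\Av^D_v$ and $\AvC^D_v$ for the avalanche and its cluster in the uniform recurrent sandpile on $D$. We recall two facts.
\begin{enumerate}
\item Toppling numbers do not depend on the order of topplings, and increase with the initial configuration. Adding a grain at a fixed vertex and stabilizing preserves the uniform recurrent measure \cite{Dhar}.
\item The multiset $\Av^D_v$ is the sum of a sequence of sets called \textbf{waves}. A wave that omits a neighbour of $v$ is the last one. For each set $T$, the expected number of waves equal to $T$ is $\bZ_v(T(v)\text{ has vertex set }T)$. See \cite{IKP}, \cite[Section 7]{JR} and \cite[Section 2]{BHJ}.
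\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:sand}]
The function $s\mapsto s\wedge n$ is subadditive, so the second fact, Lemma~\ref{lem:dom} and (H1) give
\begin{equation}\label{eq:trunc}
\E[|\Av^D_v|\wedge n]\leq\bZ_v[|T(v)|\wedge n]\preceq\sqrt n.
\end{equation}
Avalanche clusters are connected, so the laws of $\Av_v^D$ are tight on the countable set of finite multisets. Whether the avalanche equals a given finite multiset depends on finitely many heights. Thus $\Av^D_v$ converges to $\Av_v$ in total variation as $D\uparrow V$. In particular \eqref{eq:trunc} holds for $\Av_v$, and $\P(|\Av_v|\geq n)\preceq n^{-1/2}$.

Counting all waves gives $\hit{\AvC^D_v}\leq U(v)$. Counting last waves gives
\begin{equation}\label{eq:last}
\hit{\AvC^D_v}\geq\bZ_v(v\text{ armed},\ T(v)\text{ omits a neighbour of }v)\geq f(v)/\deg(v),
\end{equation}
where the second inequality follows by deleting the arrow out of $v$ in an $\emptyset$-forest.

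To remove the factor $q(v)$, let $v'\in D$ be adjacent to $v$. If we add $\deg(v)$ grains at $v$ and topple $v$ once, no vertex has lost a grain and $v'$ has gained one. So $\AvC^D_{v'}$ is contained in the union of $\deg(v)$ successive avalanche clusters at $v$. Each of these has the law of $\AvC^D_v$, and therefore
\[
\hit{\AvC^D_{v'}}\leq\deg(v)\,\hit{\AvC^D_v}.
\]
The values of $w$ at adjacent vertices are also comparable. Follow a path of bounded length to a vertex provided by (H3), apply \eqref{eq:last} there, and let $D\uparrow V$. Theorem~\ref{thm:main} then gives $\hit{\AvC_v}\asymp w(v)$. The diameter estimate follows as in the proof of Theorem~\ref{thm:ext}.

Finally, taking $A$ random and using (H1) and \eqref{eq:trunc}, we have for $h\leq1$
\[
\sqrt h\preceq\E[1-e^{-h|\fT_v|}]\preceq\E[1-e^{-h|\AvC_v|}]\leq Ch\sqrt n+\P(|\AvC_v|\geq n).
\]
Choosing $h=\delta/n$ with $\delta$ small gives $\P(|\Av_v|\geq n)\geq\P(|\AvC_v|\geq n)\succeq n^{-1/2}$.
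\end{proof}

\end{document}
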